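\documentclass[amsmath,amssymb,aps,pra,reprint]{revtex4-1}

\newcommand{\op}[1]{{\sf #1}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\oH}{{\mathsf H}}
\newcommand{\oJ}{\textsf{\textbf{J}}}
\newcommand{\oN}{\textsf{\textbf{N}}}
\newcommand{\of}{\op{f}}
\newcommand{\oX}{\op{X}}
\newcommand{\oY}{\op{Y}}
\newcommand{\oP}{\op{P}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Relaxation Spectrum of Molecular Superrotors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the collisional relaxation rates of all multipoles of a rapidly spinning linear molecule in a dilute atomic gas. Starting from exact atom-rotor scattering, we prove that the gas asymptotically monitors only the direction of the angular momentum, with a strength given by a single scattering problem that does not depend on the rotational quantum number $j$. The error bounds are uniform in the multipole rank and in time. It follows that Raman signals decay at a rate proportional to $1/j^2$, rather than $1/j$ as predicted previously, and that the infrared, Raman, orientation, and alignment rates approach the universal ratio $1:2:2:6$.
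\end{abstract}

\maketitle

\section{Introduction}

Optical centrifuges \cite{karczmarek1999} spin molecules far beyond their thermal rotation rates \cite{koch2019}, in the case of carbon dioxide up to $j=364$ \cite{chen2023}. Such superrotors are unusually insensitive to the surrounding gas. The coherence time of nitrogen grows by an order of magnitude between $j=10$ and $j=66$ \cite{milner2014}, and both classical simulations and birefringence measurements show that the plane of rotation survives many collisions \cite{khodorkovsky2015,milner2015}. This raises the question of which relaxation remains once the rotation is too fast for energy to be exchanged.

Stickler, Ghahramani, and Hornberger addressed it with a quantum master equation for $j$-conserving collisions \cite{stickler2018}. They obtained the initial decay rate of the matrix elements $\bra{jj}\rho\ket{j'j'}$ and concluded that the Raman signal decays at a rate proportional to $1/j$. Their evaluation averages out the coupling between rotational levels, treats a van der Waals potential in the eikonal approximation, is linearized in the anisotropy, and retains only the forward amplitude. The impact theory of line shapes, on the other hand, provides formally exact rates for each multipole \cite{benreuven1966,shafer1973}, but requires a new scattering calculation for every level. Its semiclassical versions \cite{gordon1966,smith1976} relate the line width to the tilt and phase shift that a collision imparts on the rotor, and suggest a gyroscopic suppression by $1/j^2$. To our knowledge, the large-$j$ limit of the quantum problem has not been established.

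Here we derive this limit with error bounds, using none of the four approximations above. The result covers all multipoles and all pairs of high levels, holds for arbitrarily strong anisotropy, and accounts for real and virtual transitions to other levels. It reduces the slow dynamics to a master equation with a single constant.

We solve this equation for centrifuged molecules. The $1/j$ law of Ref.~\cite{stickler2018} is recovered as the initial slope of a single matrix element, whose further decay is algebraic. The Raman signal is a different quantity and lives longer by a factor of $j$.

\section{Master Equation}

Consider a rigid linear molecule with axis ${\bf m}$ and Hamiltonian $\oH=B\oJ^2$, where $\oJ$ is measured in units of $\hbar$ and $E_j=Bj(j+1)$. It interacts with an atom at relative position ${\bf r}=r\hat{\bf r}$ through
\begin{equation}\label{eq:pot}
V({\bf r},{\bf m})=\sum_{\lambda=0}^{L}v_\lambda(r)\,r^\lambda P_\lambda(\hat{\bf r}\cdot{\bf m}).
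\end{equation}
The order $L$ is arbitrary but finite. The real functions $v_\lambda$ are smooth in ${\bf r}$, and each of their derivatives, including the zeroth, is $O(r^{-\eta-\lambda})$ for some $\eta>3$. This admits van der Waals tails, attractive wells, and repulsive cores of any finite height. Averaging ${\bf m}$ over the circle orthogonal to a unit vector ${\bf e}$ defines the \emph{ring potential}
\begin{equation}\label{eq:ring}
\bV({\bf r},{\bf e})=\sum_{\lambda=0}^{L}v_\lambda(r)\,r^\lambda P_\lambda(0)P_\lambda(\hat{\bf r}\cdot{\bf e}).
\end{equation}
We assume that it depends on ${\bf e}$ and that it has no bound state or resonance at exactly zero energy.

Our starting point is the collisional master equation of a dilute gas \cite{hornberger2007,smirne2010,stickler2018}, with the center of mass thermalized and uncorrelated with the rotation,
\begin{subequations}\label{eq:me}
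\begin{align}
\partial_t\rho&=-\frac{i}{\hbar}[\oH+\oH_{\rm g},\rho]+\cD\rho+\cD_{\rm in}\rho,\\
\cD\rho&=\av{\of\rho\,\of^\dagger-\tfrac12\{\of^\dagger\of,\rho\}},\\
\av{\cdots}&=\frac{n_{\rm g}}{\mu}\int_0^\infty\!dq\,q^3\nu_{\rm th}(q)\int d^2{\bf n}\,d^2{\bf n}'\cdots.
\end{align}
\end{subequations}
Here $n_{\rm g}$ is the gas density, $\mu$ the reduced mass, and $\nu_{\rm th}(q)=e^{-q^2/q_{\rm th}^2}/(\sqrt\pi q_{\rm th})^3$ with $q_{\rm th}^2=2\mu k_{\rm B}T$. The operator $\of=\bigoplus_j\of_j$ contains the exact $j$-conserving amplitudes of the potential (\ref{eq:pot}) for the momentum change $q{\bf n}'\to q{\bf n}$. The Lindblad term $\cD_{\rm in}$ describes the $j$-changing collisions, whose total rate we call $\Gamma_{\rm in}(j)$. By isotropy, the shift $\oH_{\rm g}$ depends only on $j$.

The operators mapping level $j'$ to level $j$ decompose into irreducible tensors $\op{T}^K_Q$, and each rank $K=\Delta,\ldots,j+j'$ occurs once, where $\Delta=|j-j'|$. Since $\cD$ commutes with rotations, Schur's lemma gives \cite{benreuven1966}
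\begin{equation}
\cD\,\op{T}^K_Q=-z^K_{jj'}\op{T}^K_Q .
\end{equation}
The task is to find the complex rates $z^K_{jj'}$ for $K\geq1$; the rank $K=0$ is stationary.

They are governed by the direction operator $\oN=\oJ/\sqrt{\oJ^2}$. Expanding $\sum_a[\op{J}_a,[\op{J}_a,\op{T}^K_Q]]=K(K+1)\op{T}^K_Q$ shows that $\sum_a[\op{N}_a,[\op{N}_a,\op{T}^K_Q]]=\theta^2\op{T}^K_Q$ with
\begin{equation}\label{eq:theta}
\theta^2=\frac{K(K+1)-(\bj-\bj')^2}{\bj\,\bj'},\qquad \bj=\sqrt{j(j+1)}.
\end{equation}
The number $\theta\in[0,2]$ is the distance between the two angular momentum directions that the multipole connects. The potential enters through the exact amplitude $f({\bf e})$ for scattering off the fixed ring (\ref{eq:ring}), in the combinations
\begin{subequations}\label{eq:LF}
\begin{align}
F(\theta)&=\tfrac12\av{|f({\bf e})-f({\bf e}')|^2},\qquad |{\bf e}-{\bf e}'|=\theta,\\
\Lambda&=\tfrac14\av{|\nabla_{\bf e}f({\bf e})|^2}>0,\label{eq:Lambda}
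\end{align}
\end{subequations}
where $\nabla_{\bf e}$ is the gradient on the unit sphere.

Our main result, proved in Apps.~\ref{app:a}--\ref{app:c}, is the following. There are constants $j_0$ and $C$, and real shifts $\delta_j=O(j^{-2})$, such that for all $j,j'\geq j_0$ and all allowed $K\geq1$
\begin{subequations}\label{eq:main}
\begin{align}
\bigl|z^K_{jj'}-i(\delta_j-\delta_{j'})-\Lambda\theta^2\bigr|&\leq C\theta^3,\label{eq:maina}\\
\bigl|z^K_{jj'}-F(\theta)\bigr|&\leq C/\min(j,j').\label{eq:mainb}
\end{align}
Moreover, for every power $p$,
\begin{equation}\label{eq:mainc}
\Gamma_{\rm in}(j)=O(j^{-p}).
\end{equation}
\end{subequations}
The constants depend on the potential and on $B$, $\mu$, $T$, and $n_{\rm g}$, but not on $j$, $j'$, or $K$.

For states supported on levels $j\geq j_1$, the term $\cD_{\rm in}$ changes $\rho(t)$ by at most $2t\sup_{j\geq j_1}\Gamma_{\rm in}(j)$ in trace norm. By (\ref{eq:mainc}) it is negligible on all timescales polynomial in $j_1$, and we drop it. Equation (\ref{eq:maina}) then identifies the superrotor master equation as
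\begin{equation}\label{eq:limit}
\partial_t\rho=-\frac{i}{\hbar}[\widetilde\oH,\rho]-\Lambda\sum_{a=x,y,z}[\op{N}_a,[\op{N}_a,\rho]],
\end{equation}
where $\widetilde\oH$ is $\oH+\oH_{\rm g}$ with each level shifted by $\hbar\delta_j$. It reproduces the evolution of every multipole \emph{for all times}, up to $O(\theta)$ times its initial amplitude. Indeed, if $C\theta\leq\Lambda/2$ the two exponentials differ by at most $C\theta^3t\,e^{-\Lambda\theta^2t/2}\leq C\theta/\Lambda$, and otherwise by at most $2<4C\theta/\Lambda$.

Within one level, Eq.~(\ref{eq:limit}) has the familiar form of isotropic spin relaxation \cite{mueller2007}. The quantities (\ref{eq:LF}) have the form of the orientational decoherence rates of a slowly rotating body \cite{stickler2016,zhong2016,papendell2017}, with the body axis replaced by the axis of rotation. Equation (\ref{eq:maina}) shows in addition that the same constant fixes the coherences between different levels, with no separate dephasing term at leading order.

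\section{Coherence and Alignment Decay}

For fixed $K$ and $\Delta$, Eqs.~(\ref{eq:theta}) and (\ref{eq:maina}) yield the decay rates
\begin{equation}\label{eq:rates}
{\rm Re}\,z^K_{jj'}=\frac{\Lambda}{j^2}\left[K(K+1)-\Delta^2\right]+O(j^{-3}).
\end{equation}
The bracket is the spectrum of the Laplacian on a sphere enclosing a monopole of charge $\Delta$ \cite{wu1976}. This has a simple interpretation. The ring potential does not depend on the length of ${\bf J}$, so that it generates rotations only about axes orthogonal to ${\bf J}$. The plane of rotation is parallel transported, and the only random phase it acquires is geometric.

The dipole coherence probed in infrared absorption has $(K,\Delta)=(1,1)$ and the Raman coherence has $(2,2)$. The orientation $\langle\oJ\rangle$ has $(1,0)$, and the permanent alignment seen in birefringence has $(2,0)$. Their decay rates therefore obey
\begin{equation}\label{eq:ratio}
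\gamma_{\rm IR}:\gamma_{\rm Raman}:\gamma_{\rm orient}:\gamma_{\rm align}\;\to\;1:2:2:6,
\end{equation}
whatever the potential, the gas, and the temperature.

An ideal centrifuge prepares the state $\sum_{jj'}\rho_{jj'}\ket{jj}\bra{j'j'}$. Each term is spread over ranks $K\sim\sqrt j$, so that one needs the uniformity of (\ref{eq:maina}) in $K$. Summing over the ranks gives (see App.~\ref{app:d})
\begin{equation}\label{eq:algebraic}
\bigl|\bra{jj}\rho(t)\ket{j'j'}\bigr|=|\rho_{jj'}|\left[\frac{1}{1+2\Lambda t/j}+o(1)\right]
\end{equation}
for $j\to\infty$ at fixed $\Delta$, uniformly in $t\geq0$. The initial decay rate, which is the quantity $\gamma_{jj'}$ studied in Ref.~\cite{stickler2018}, is
\begin{equation}\label{eq:initial}
\gamma_{jj'}=\frac{2\Lambda}{j}+O(j^{-3/2}).
\end{equation}
The $1/j$ scaling found there thus holds for all potentials of our class.

It is not, however, the decay rate of the Raman signal. A circularly polarized probe couples to the polarizability component $Y_{2,-2}({\bf m})$, and the intensity of the line $j\to j-2$ is proportional to
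\begin{equation}
\Bigl|\sum_m\bra{j{-}2,m{-}2}Y_{2,-2}\ket{jm}\bra{jm}\rho\ket{j{-}2,m{-}2}\Bigr|^2 .
\end{equation}
At $t=0$ only $m=j$ contributes, and this is the term kept in Ref.~\cite{stickler2018}. But collisions transfer the coherence to lower $m$, where it still radiates into the same line. The complete sum is a pure $K=2$ multipole, so that the intensity decays as a single exponential with the rate
\begin{equation}\label{eq:raman}
\Gamma_j=\frac{4\Lambda}{j^2}+O(j^{-3}).
\end{equation}
This is smaller than $2\gamma_{j,j-2}$ by a factor of $j$. A tilt of ${\bf J}$ by an angle $1/\sqrt j$ suffices to leave the state $\ket{jj}$, whereas the signal is lost only after a tilt of order one.

Superpositions of widely separated rotation axes are covered by (\ref{eq:mainb}). In general they decay at the $j$-independent rate $F(\theta)$. Opposite senses of rotation are an exception. The coherence $\ket{jj}\bra{j,-j}$ has $K=2j$ and $\theta^2=4-2/(j+1)$. Since $f(-{\bf e})=f({\bf e})$ and $F$ is smooth in $\theta^2$, its decay rate is only $O(1/j)$.

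\section{Ring Scattering}

It remains to evaluate $\Lambda$. For ${\bf e}={\bf e}_z$ the ring conserves the projection $M$ of the orbital angular momentum $\ell$, and has a scattering matrix $S^M_{\ell\ell'}(q)$. In these terms (see App.~\ref{app:d})
\begin{align}\label{eq:pw}
\Lambda={}&\frac{\pi^2\hbar^2n_{\rm g}}{\mu}\int_0^\infty dq\,q\,\nu_{\rm th}(q)\notag\\
&\times\sum_{\ell\ell'M}\bigl|c_{\ell M}S^M_{\ell\ell'}-c_{\ell'M}S^{M+1}_{\ell\ell'}\bigr|^2,
\end{align}
with $c_{\ell M}=\sqrt{(\ell-M)(\ell+M+1)}$ and with out-of-range elements set to zero. One potential-scattering calculation without rotor channels thus determines all the rates (\ref{eq:rates}). Physically, $4\hbar^2\Lambda$ is the mean squared angular momentum transferred to the ring per unit time.

Equation (\ref{eq:pw}) includes all scattering angles. In Ref.~\cite{stickler2018} the angular integral is instead replaced by $2\pi$ times its forward value. By the optical theorem, applying that rule to the full amplitude overestimates the cross section $\sigma$ by a factor of at least $q^2\sigma/8\pi\hbar^2$, which is large for thermal molecules.

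A rough estimate of $\Lambda$, which is not part of the proof, follows from classical reflection off a hard wall at $r=R+aP_2(\hat{\bf r}\cdot{\bf e})$ with $|a|\ll R$. An atom with normal velocity $v_\perp$ hitting at polar angle $\vartheta$ transfers the angular momentum $2\mu v_\perp|a\,\partial_\vartheta P_2|$. Averaging its square over the thermal flux gives
\begin{equation}
\Lambda\approx\frac65\,n_{\rm g}\bar v\,\pi R^2\left(\frac{q_{\rm th}a}{\hbar}\right)^2,
\end{equation}
where $\bar v$ is the mean relative speed. For nitrogen at ambient conditions, the illustrative values $R=3.7$\,\AA\ and $|a|=0.2$\,\AA\ give $\Lambda\approx6\times10^{10}\,{\rm s}^{-1}$ and $\Gamma_{66}\approx5\times10^7\,{\rm s}^{-1}$. This is about thirty times below the measured rate of $1/(664\,{\rm ps})$ \cite{milner2014}. We therefore do not claim to describe those data, which were also taken in a molecular gas. The estimate suggests that they are still dominated by inelastic collisions, in line with the analysis in Ref.~\cite{milner2014}.

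Real molecules also stretch, which is known to affect collisional line shapes \cite{stankiewicz2020}. This can be modeled by letting the atom scatter, within level $j$, off $\bV({\bf r},\oN;\xi_j)$, where $\xi_j=\kappa j(j+1)$ is the relative bond elongation. In this model (see App.~\ref{app:d})
\begin{equation}\label{eq:stretch}
{\rm Re}\,z^K_{jj'}=\Lambda\theta^2+\Lambda_\xi(\xi_j-\xi_{j'})^2,\quad\Lambda_\xi=\tfrac12\av{|\partial_\xi f|^2},
\end{equation}
up to third order in $\theta+|\xi_j-\xi_{j'}|$. If the two constants vary little with $\xi$, then $\gamma_{\rm Raman}\simeq2\Lambda/j^2+16\kappa^2\Lambda_\xi j^2$. The coherence time is then longest at $j^4=\Lambda/8\kappa^2\Lambda_\xi$, and the ratio (\ref{eq:ratio}) applies well below this value.

\section{Conclusion}

We have obtained the complete large-$j$ relaxation spectrum of a rigid linear rotor in a dilute atomic gas from exact quantum scattering. The slow dynamics is a continuous measurement of the direction of the angular momentum, with a strength set by the ring potential. The ratio (\ref{eq:ratio}) can be tested without knowing the interaction, for instance by comparing Raman and birefringence decay in a heavy noble gas. Our proof gives no numerical value for $j_0$, and it does not cover molecular collision partners or vibrational transitions.

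\appendix
\begin{widetext}

\section{Ring Amplitudes}\label{app:a}

In the appendices, repeated Cartesian indices are summed, $\|\cdot\|$ is the operator norm, and $\oP_j$ projects onto level $j$. Constants are independent of $j$, $j'$, $K$, and the collision energy $\eps=q^2/2\mu$.

Let $\cK^s_\pm$ be the Hilbert space of functions $\psi({\bf r})$ with $(1+r^2)^{\pm\eta/4}\partial^\alpha\psi\in L^2$ for all $|\alpha|\leq s$. Rotor factors are left implicit. The potentials map $\cK^s_-$ boundedly to $\cK^s_+$. Since $\eta>3$, one has $\cK^0_+\subset L^1$, and the plane waves $\varphi_{\bf q}=e^{i{\bf q}\cdot{\bf r}/\hbar}$ lie in $\cK^s_-$ with norm $O[(1+\eps)^{s/2}]$. Let $h_0$ be the relative kinetic energy and $g(\eps)=(\eps+i0-h_0)^{-1}$. We use two standard results of scattering theory \cite{agmon1975,jensen1979,kato1959}:

(i) The map $g(\eps):\cK^0_+\to\cK^0_-$ is compact and norm continuous in $\eps\in\mathbb R$, with $\|g(\eps)\|\leq C(1+|\eps|)^{-1/2}$.

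(ii) For a real potential $U$ with $|U|\leq C(1+r)^{-\eta}$ and for $\eps>0$, the operator $1-g(\eps)U$ is injective on $\cK^0_-$.

Both extend to all $s$, because $g$ commutes with derivatives and $\cK^s_-\subset\cK^0_-$. Our zero-energy assumption means that (ii) also holds for $U=\bV$ at $\eps=0$. The Fredholm alternative, continuity, and the Neumann series at large $\eps$ then show that $\Omega({\bf e})=[1-g\bV({\bf e})]^{-1}$ is bounded on $\cK^s_-$, uniformly in $\eps\geq0$ and $|{\bf e}|=1$. Reading (\ref{eq:ring}) as a polynomial in ${\bf e}\in\mathbb R^3$, the same is true of all derivatives $\partial_a=\partial/\partial e_a$ of $\Omega$. The ring amplitude
\begin{equation}\label{eq:amp}
f({\bf e})=-\frac{\mu}{2\pi\hbar^2}\bra{\varphi_{q{\bf n}}}\bV({\bf e})\Omega({\bf e})\ket{\varphi_{q{\bf n}'}}
\end{equation}
is thus smooth in ${\bf e}$ with uniformly bounded derivatives. It is even in ${\bf e}$, since $P_\lambda(0)=0$ for odd $\lambda$. For $q\to\infty$ at fixed momentum transfer, (i) shows that $f$ tends to the Born amplitude. Hence $f$ depends on ${\bf e}$ whenever $\bV$ does, and $\Lambda>0$.

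To pass from ${\bf e}$ to $\oN$ we use spin coherent states $\ket{j,{\bf e}}$ \cite{lieb1973,berezin1975}. For a smooth function $A({\bf e})$ with values in the bounded operators between two Hilbert spaces, define
\begin{equation}
Q_j[A]=\frac{2j+1}{4\pi}\int d^2{\bf e}\,A({\bf e})\otimes\ket{j,{\bf e}}\bra{j,{\bf e}}.
\end{equation}
Then $Q_j[1]=1$, $Q_j[e_a]=\op{J}_a/(j+1)$, and $\|Q_j[A]\|\leq\sup\|A\|$. We need the product rule
\begin{equation}\label{eq:product}
\|Q_j[AA']-Q_j[A]Q_j[A']\|\leq\frac{C}{j}\sup\|\nabla_{\bf e}A\|\,\sup\|\nabla_{\bf e}A'\|.
\end{equation}
It is well known for scalar functions \cite{bordemann1994}, and the usual spectral-gap argument covers the operator-valued case, as we now recall.

Write $Q_j[A]=I^\dagger AI$, where $(I\phi)(R)=\sqrt{2j+1}\bra{jj}\op{U}^\dagger(R)\ket\phi$ is an isometry into $L^2({\rm SO}(3))$, $\op{U}(R)$ is the rotation operator, and ${\bf e}=R{\bf e}_z$. The functions $AI\phi$ are symmetric-top wave functions with body-fixed projection $j$, and thus with total angular momenta $l\geq j$. Among these, $\Pi=II^\dagger$ selects $l=j$. The body-fixed ladder operator $b$ that raises the projection is a first-order derivative. It satisfies $bI=0$ and $b^\dagger b=l(l+1)-j(j+1)\geq(2j+2)(1-\Pi)$. Therefore
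\begin{equation}
\|(1-\Pi)AI\|\leq\frac{\|bAI\|}{\sqrt{2j+2}}=\frac{\|(bA)I\|}{\sqrt{2j+2}}\leq\frac{C}{\sqrt j}\sup\|\nabla_{\bf e}A\|.
\end{equation}
Since $Q_j[AA']-Q_j[A]Q_j[A']=[(1-\Pi)A^\dagger I]^\dagger(1-\Pi)A'I$, this proves (\ref{eq:product}).

We say that $\op{A}_j$ has the \emph{symbol} $A({\bf e})$ if $\op{A}_j=Q_j[A]+O(1/j)$ uniformly in $\eps$. By (\ref{eq:product}), symbols of products are products of symbols. As $\oN$ has the symbol ${\bf e}$, the operator $\bV(\oN)$ has the symbol $\bV({\bf e})$. It follows that $Q_j[\Omega]$ is a left and right inverse of $1-g\bV(\oN)$ up to $O(1/j)$. For each $s$ and large enough $j$, the inverse $\Omega_j=[1-g\bV(\oN)]^{-1}$ therefore exists on $\cK^s_-$, is uniformly bounded, and has the symbol $\Omega({\bf e})$. We set $\bar t_j=\bV(\oN)\Omega_j$ and denote by $\bar\of_j$ its amplitude, defined as in (\ref{eq:amp}). It has the symbol $f({\bf e})$.

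\section{Elimination of the Other Levels}\label{app:b}

In this appendix we prove (\ref{eq:mainc}) and show that the difference $\op{r}_j=\of_j-\bar\of_j$ between the exact and the ring amplitudes obeys
\begin{equation}\label{eq:rest}
\av{\op{r}_j^\dagger\op{r}_j}=O(j^{-4}).
\end{equation}

\emph{Matrix elements.} We first establish that, as maps from $\cK^s_-$ to $\cK^s_+$,
\begin{equation}\label{eq:two}
\oP_jV\oP_j=\bV(\oN)+O(j^{-2}),\qquad\sum_{l\neq j}\frac{\oP_jV\oP_lV\oP_j}{E_j-E_l}=O(j^{-2}).
\end{equation}
Fix $\hat{\bf r}$ and use it as the quantization axis. Then $x=\hat{\bf r}\cdot{\bf m}$ conserves $m$ and connects only neighboring levels, with $\bra{l-1,m}x\ket{lm}=a_l$. Setting $h=1/(j+\frac12)$, $u=mh$, and $k=l-j-\frac12$, one has
\begin{equation}\label{eq:jacobi}
a_l^2=\frac{l^2-m^2}{4l^2-1}=\frac{1-u^2}{4}+\frac{khu^2}{2}+O(h^2),
\end{equation}
uniformly for $|u|\leq1$ and bounded $k$. The element $\bra{jm}x^p\ket{jm}$ is a sum over closed paths of $p$ steps starting at $j$. Each link is crossed an even number of times, so that each path contributes a product of factors (\ref{eq:jacobi}). Paths that descend below $l=|m|$ may be included, because they contain $a_{|m|}=0$.

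Reflecting a path about $j$ reverses all $k$, so that the terms linear in $h$ cancel in the sum. For even $p$ there remains $\binom{p}{p/2}[(1-u^2)/4]^{p/2}$, and for odd $p$ zero. This is the average of $(\sqrt{1-u^2}\cos\phi)^p$ over $\phi$. The addition theorem now gives $\bra{jm}P_\lambda(x)\ket{jm}=P_\lambda(0)P_\lambda(u)+O(h^2)$. The eigenvalue of $\hat{\bf r}\cdot\oN$ is $m/\bj=u+O(h^2)$, which yields the first relation in (\ref{eq:two}) at fixed ${\bf r}$.

The products $A_\nu=\bra{jm}P_\lambda(x)\ket{j+\nu,m}\bra{j+\nu,m}P_{\lambda'}(x)\ket{jm}$ are also sums over closed paths. They are bounded, vanish for $|\nu|>L$, and satisfy $A_\nu-A_{-\nu}=O(h)$ by the same reflection. Since $E_j-E_{j+\nu}=-B\nu(2j+1+\nu)$, the terms $\pm\nu$ cancel up to $O(h^2)$, which yields the second relation at fixed ${\bf r}$.

Finally, each error term is $v_\lambda$ (or $v_\lambda v_{\lambda'}$) times an operator-valued homogeneous polynomial in ${\bf r}$ of degree $\lambda$ (or $\lambda+\lambda'$). This polynomial is $O(j^{-2})$ on the unit sphere, and hence so are its coefficients. The bounds thus extend to all derivatives with the required decay, proving (\ref{eq:two}).

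\emph{Energies $\eps\leq Bj$.} The exact transition operator at total energy $E_j+\eps$ solves $T=V+V[g(\eps)\oP_j+G]T$, where $G=\sum_{l\neq j}g(\eps_l)\oP_l$ and $\eps_l=\eps+E_j-E_l$. All $|\eps_l|$ exceed $Bj$, so that (i) gives $\|G\|=O(j^{-1/2})$ from $\cK^s_+$ to $\cK^s_-$. We can thus eliminate the levels $l\neq j$ in the manner of Feshbach \cite{feshbach1958}. With $W=(1-VG)^{-1}V$ and $W_j=\oP_jW\oP_j$,
\begin{equation}\label{eq:feshbach}
T\oP_j=W\oP_j(1-gW_j)^{-1},\qquad t_j\equiv\oP_jT\oP_j=W_j(1-gW_j)^{-1}.
\end{equation}
By (\ref{eq:two}), $W_j=\bV(\oN)+O(j^{-1/2})$. The inverse in (\ref{eq:feshbach}) therefore exists by App.~\ref{app:a}, and $T\oP_j:\cK^s_-\to\cK^s_+$ is uniformly bounded for each $s$ once $j$ is large enough.

The open inelastic channels have $l<j$ and final momenta $q_l\geq\sqrt{4\mu Bj}$. Their amplitudes are Fourier transforms of $\oP_lT\oP_j\varphi_{\bf q}\in\cK^s_+$. Integrating by parts $s$ times bounds the sum over $l$ of $q_l$ times their squared norms by $C_s(1+\eps)^sj^{1/2-s}$. Since $s$ is arbitrary, these energies contribute $O(j^{-p})$ to $\Gamma_{\rm in}$ for every $p$.

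The estimate of $W_j$ can be improved at the cost of derivatives, using
\begin{equation}
g(\eps_l)=\frac{1+g(\eps_l)h_0}{\eps_l}=\frac1{\eps_l}+\frac{h_0+g(\eps_l)h_0^2}{\eps_l^2}.
\end{equation}
The first form shows that $G=O(1/j)$ from $\cK^{s+2}_+$ to $\cK^s_-$. The second shows that $G=\sum_{l\neq j}\oP_l/(E_j-E_l)+O[(1+\eps)/j^2]$ from $\cK^4_+$ to $\cK^0_-$. Inserting both into $W=V+VGV+(1-VG)^{-1}VGVGV$ and using (\ref{eq:two}) gives $W_j-\bV(\oN)=O[(1+\eps)/j^2]$ from $\cK^4_-$ to $\cK^0_+$. The identity
\begin{equation}
t_j-\bar t_j=(1+t_jg)\,[W_j-\bV(\oN)]\,\Omega_j
\end{equation}
then implies $\|\op{r}_j\|\leq C(1+\eps)^3/j^2$. Its thermal average is consistent with (\ref{eq:rest}).

\emph{Energies $\eps>Bj$.} Here we use the bound of Enss and Simon \cite{enss1980}. Let $\chi_t(z)$ be a normalized free wave packet that moves along $z$, is constant in the transverse directions, and has the momentum profile $\tilde\chi(q)$. Then the total cross section obeys
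\begin{equation}
\int dq\,|\tilde\chi(q)|^2\sigma_{\rm tot}(q)\leq\Bigl(\frac1\hbar\int dt\,\|V\chi_t\|_{L^2}\Bigr)^2 .
\end{equation}
This follows from Cook's estimate of the difference of the two wave operators, and it holds equally with the rotor in any state of level $j$. In our case $\|V\chi_t\|_{L^2}^2\leq C\int dz\,(1+|z|)^{2-2\eta}|\chi_t(z)|^2$. Take a fixed smooth $\tilde\chi$ with compact support in $q>0$. The packet then leaves the origin ballistically, up to tails that decay faster than any power of $t$. The time integral is thus finite, independent of $j$, and remains bounded as $\tilde\chi$ is shifted to higher momenta.

Hence the integral of $\sigma_{\rm tot}$ over momentum intervals of fixed length is uniformly bounded. Because of the Maxwell factor, collisions with $\eps>Bj$ occur at a rate that is exponentially small in $j$. The same is true of their contribution to $\av{\bar\of_j^\dagger\bar\of_j}$, since $\bar\of_j$ is bounded. This completes the proof of (\ref{eq:mainc}) and (\ref{eq:rest}).

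\section{Relaxation Rates}\label{app:c}

Let $j_<=\min(j,j')$. The operator $\sum_Q\op{T}^{K\dagger}_Q\op{T}^K_Q$ is rotation invariant and can be normalized to the identity on level $j'$. Stacking the components $\op{T}^K_Q$ then defines an isometry $\oX$ from level $j'$ into $2K+1$ copies of level $j$. For maps $\oY,\oY'$ of this type we write $(\oY,\oY')={\rm tr}(\oY^\dagger\oY')/(2j'+1)$, $[\op{A},\oY]=\op{A}_j\oY-\oY\op{A}_{j'}$, and $d_a\oY=[\op{N}_a,\oY]$. Since $\av{\of_j^\dagger\of_j}$ is a multiple of the identity, the rate $z=-(\oX,\cD\oX)$ satisfies
\begin{equation}\label{eq:z}
{\rm Re}\,z=\tfrac12\av{([\of,\oX],[\of,\oX])},\qquad{\rm Im}\,z={\rm Im}\av{(\of_j\oX,\oX\of_{j'})}.
\end{equation}
We denote by $\bar z$ the same quantity with $\of$ replaced by $\bar\of$.

\emph{Kinematics.} From $\oN^2=1$ and (\ref{eq:theta}) one has
\begin{equation}\label{eq:Nd}
\op{N}_ad_a=\tfrac12d_ad_a,\qquad d_ad_a\oX=\theta^2\oX.
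\end{equation}
We also need the bounds
\begin{equation}\label{eq:words}
\theta\geq\frac1{j_<+1},\qquad\|d_{a_1}\cdots d_{a_p}\oX\|\leq C_p\theta^p .
\end{equation}
To prove them, let $\theta_K$ denote (\ref{eq:theta}) at rank $K$, and take $j\geq j'$ without loss of generality for the numerical inequalities. For $j=j'$ the first bound follows from $\theta_K^2\geq2/\bj^2$. For $j>j'$ it follows from
\begin{equation}\label{eq:thetamin}
\theta_K^2\geq\theta_\Delta^2=2-2\sqrt{1-\frac{\Delta}{j(j'+1)}}\geq\frac{\Delta}{j(j'+1)}\geq\frac1{(j'+1)^2}.
\end{equation}
The increment is $\theta_{K+1}^2-\theta_K^2=2(K+1)/\bj\bj'$. For $K>\Delta$ it is at most $2\theta_K^2$, because $\theta_K^2\geq2K/\bj\bj'$. For $K=\Delta\geq1$ it is at most $8\theta_K^2$, by (\ref{eq:thetamin}). Thus $\theta_{K+1}\leq3\theta_K$.

Each $d_a$ is self-adjoint with respect to $(\cdot,\cdot)$ and raises the rank by at most one. The sum of $(\oY,\oY)$ over all $\oY=d_{a_1}\cdots d_{a_p}\oX$ is therefore at most $\theta_K^2\cdots\theta_{K+p-1}^2$. The corresponding sum of $\oY^\dagger\oY$ is rotation invariant, so that it equals its normalized trace. This gives the second bound in (\ref{eq:words}) in operator norm.

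\emph{Commutator expansion.} At fixed ${\bf r}$, the operator $\bV(\oN)$ is a polynomial in the single operator ${\bf r}\cdot\oN$, with the same coefficients for all $j$. Left and right multiplication commute, so that Taylor's formula applies. For $\oY=d_{a_1}\cdots d_{a_p}\oX$ it gives, by (\ref{eq:words}),
\begin{equation}\label{eq:taylor}
[\bV,\oY]=V_a\,d_a\oY-\tfrac12V_{ab}\,d_ad_b\oY+O(\theta^{p+3}),
\end{equation}
where $V_a=(\partial_a\bV)(\oN)$ and $V_{ab}=(\partial_a\partial_b\bV)(\oN)$ act on level $j$. With $\widetilde\Omega_j=1+\bar t_jg$ one has the exact identities
\begin{equation}
[\bar t,\oX]=\widetilde\Omega_j[\bV,\oX]\Omega_{j'},\qquad\oY\Omega_{j'}=\Omega_j\oY-\Omega_jg[\bV,\oY]\Omega_{j'}.
\end{equation}
Iterating the second one yields $\oY\Omega_{j'}=\Omega_j\oY-\Omega_jgV_a\Omega_j\,d_a\oY+O(\theta^{p+2})$. We insert this and (\ref{eq:taylor}) into the first one and take plane-wave matrix elements, to obtain
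\begin{equation}\label{eq:expansion}
[\bar\of,\oX]=\op{F}_a\,d_a\oX+\op{F}_{ab}\,d_ad_b\oX+O(\theta^3).
\end{equation}
Here $\op{F}_a$ and $\op{F}_{ab}$ are the amplitudes of $\widetilde\Omega_jV_a\Omega_j$ and of $-\widetilde\Omega_j(V_b\Omega_jgV_a+\frac12V_{ab})\Omega_j$. They are uniformly bounded operators on level $j$. By App.~\ref{app:a}, $\op{F}_a$ has the symbol $\partial_af$, which is odd in ${\bf e}$, and $\op{F}_{ab}$ has an even symbol.

\emph{Real part.} A rotation-covariant tensor field on the sphere is a combination of $\delta_{ab}$, $e_ae_b$, and $\epsilon_{abc}e_c$, and the last term is absent if the field is even. Hence $\av{\partial_af^*\partial_bf}=\alpha\delta_{ab}+\beta e_ae_b$. Taking the trace over the tangent plane and comparing with (\ref{eq:Lambda}) gives $\alpha=2\Lambda$. Thus $\av{\op{F}_a^\dagger\op{F}_b}=2\Lambda\delta_{ab}+\beta\op{N}_a\op{N}_b+O(1/j)$, and Eqs.~(\ref{eq:z})--(\ref{eq:words}) and (\ref{eq:expansion}) yield
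\begin{equation}\label{eq:re}
{\rm Re}\,\bar z=\Lambda\theta^2+\frac\beta8\theta^4+O(\theta^2/j)+O(\theta^3)=\Lambda\theta^2+O(\theta^3).
\end{equation}

\emph{Imaginary part.} Since $(\bar\of_j\oX,\bar\of_j\oX)$ is real,
\begin{equation}
-{\rm Im}\,\bar z={\rm Im}\bigl(\oX,\av{\bar\of_j^\dagger\op{F}_a}d_a\oX\bigr)+{\rm Im}\bigl(\oX,\av{\bar\of_j^\dagger\op{F}_{ab}}d_ad_b\oX\bigr)+O(\theta^3).
\end{equation}
The first average is a vector operator within level $j$. By the Wigner-Eckart theorem it equals $\alpha_j\op{N}_a$ exactly, and its symbol shows that $\alpha_j=\alpha_\infty+O(1/j)$. By (\ref{eq:Nd}) it contributes $\alpha_j\theta^2/2$. The second average has an even symbol, so that it equals $\alpha'\delta_{ab}+\beta'\op{N}_a\op{N}_b+O(1/j)$. Using $[\op{N}_a,\op{N}_b]=O(1/j)$, one finds $\op{N}_a\op{N}_bd_ad_b\oX=\frac12\op{N}_bd_ad_ad_b\oX+O(\theta^2/j)=O(\theta^3)$.

Altogether ${\rm Im}\,\bar z=c\,\theta^2+O(\theta^3)$, with a constant $c$ that does not depend on $j$, $j'$, or $K$. For $j=j'$ the rate $\bar z$ is real, because $\op{T}^K_0$ can be chosen Hermitian and the dissipator preserves Hermiticity. Taking $K=1$ and $j=j'\to\infty$ shows that $c=0$.

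\emph{Exact amplitudes.} We now insert $\of=\bar\of+\op{r}$ into (\ref{eq:z}). Equation (\ref{eq:rest}), the bound $[\bar\of,\oX]=O(\theta)$, and the Cauchy-Schwarz inequality give ${\rm Re}\,z={\rm Re}\,\bar z+O(\theta/j_<^2)$. In the terms of ${\rm Im}\,z$ that are linear in $\op{r}$, we move $\bar\of$ through $\oX$ with the same error,
\begin{equation}
{\rm Im}\,z={\rm Im}\,\bar z+{\rm Im}\av{(\op{r}_j\oX,\bar\of_j\oX)}+{\rm Im}\av{(\oX\bar\of_{j'},\oX\op{r}_{j'})}+O(\theta/j_<^2).
\end{equation}
The two averages equal $\delta_j$ and $-\delta_{j'}$, where $\delta_j=O(j^{-2})$ is the imaginary part of the scalar $\av{\op{r}_j^\dagger\bar\of_j}$. Since $\theta/j_<^2=O(\theta^3)$, this proves (\ref{eq:maina}).

\emph{Arbitrary $\theta$.} The function $\av{f({\bf e})f^*({\bf e}')}$ is smooth and rotation invariant. Its Legendre coefficients decay faster than any power, so that it equals $\Phi(y)$, with $y={\bf e}\cdot{\bf e}'$ and $\Phi$ real and smooth on $[-1,1]$. In these terms $F(\theta)=\Phi(1)-\Phi(1-\theta^2/2)$. By (\ref{eq:rest}) we may replace $\of_j$ by $Q_j[f]$, which changes $z$ by $O(1/j_<)$. The loss term of $\cD$ then equals $\Phi(1)+O(1/j_<)$.

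The gain term is $\mathcal Q[\Phi(y)]$, where $\mathcal Q[A({\bf e})A'({\bf e}')]$ denotes the map $\oY\mapsto Q_j[A]\oY Q_{j'}[A']$, extended linearly. The rule (\ref{eq:product}) holds for $\mathcal Q$ with $j_<$ in place of $j$, since $1-\Pi\otimes\Pi'\leq(1-\Pi)\otimes1+1\otimes(1-\Pi')$. Hence $\partial_\tau\mathcal Q[e^{i\tau y}]=i\mathcal Q[y]\mathcal Q[e^{i\tau y}]+O(|\tau|/j_<)$. As $\mathcal Q[y]$ is self-adjoint, this integrates to $\mathcal Q[e^{i\tau y}]=e^{i\tau\mathcal Q[y]}+O(\tau^2/j_<)$. Moreover, $\mathcal Q[y]=1-d_ad_a/2+O(1/j_<)$. Fourier transforming a smooth, compactly supported extension of $\Phi$ shows that the gain term has the eigenvalue $\Phi(1-\theta^2/2)+O(1/j_<)$. This proves (\ref{eq:mainb}).

\section{Applications}\label{app:d}

\emph{Centrifuge states.} Apart from the Hamiltonian phase, the ratio $\bra{jj}\rho(t)\ket{j'j'}/\rho_{jj'}$ equals $\sum_Kw_K\exp(-z^K_{jj'}t)$. With $n=j+j'$, the weights are the squared Clebsch-Gordan coefficients
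\begin{equation}
w_K=\frac{(2K+1)(2j)!\,(2j')!}{(n+K+1)!\,(n-K)!},\qquad\sum_{K'\geq K}w_{K'}=\frac{(2j)!\,(2j')!}{(n+K)!\,(n-K)!}=\prod_{k=\Delta}^{K-1}\frac{n-k}{n+k+1},
\end{equation}
where the sum telescopes. The product is bounded by $\exp[-(K^2-\Delta^2)/(2n+1)]$, so that $\sum_Kw_K\theta_K^p=O(j^{-p/2})$ at fixed $\Delta$. The bound stated below (\ref{eq:limit}) therefore allows us to replace the rates by $\Lambda\theta_K^2$, up to a common phase and an error $O(j^{-1/2})$ for all $t$.

For $K$ of order $\sqrt j$ the product tends to $e^{-K^2/2j}$. Thus $\zeta=j\theta_K^2/2$ becomes exponentially distributed with unit mean, and the sum tends to $\int_0^\infty d\zeta\,e^{-\zeta}e^{-2\Lambda t\zeta/j}$. The convergence is uniform in $\Lambda t/j$, because the functions are monotonic and the limit is continuous and vanishes at infinity. This is (\ref{eq:algebraic}). Equation (\ref{eq:initial}) follows from (\ref{eq:maina}) and $\sum_Kw_K\theta_K^2=2-2jj'/\bj\bj'=2/j+O(j^{-2})$.

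\emph{Partial waves.} On the energy shell the scattering matrix of the ring is $S=1+iqf/2\pi\hbar$, with $f$ read as an integral kernel in ${\bf n}$ and ${\bf n}'$. Tilting ${\bf e}$ away from ${\bf e}_z$ conjugates $S$ with a rotation generated by the orbital angular momenta $L_x$ and $L_y$. In terms of the Hilbert-Schmidt norm $\|\cdot\|_2$ this gives
\begin{equation}
\int d^2{\bf n}\,d^2{\bf n}'\,|\nabla_{\bf e}f|^2=\Bigl(\frac{2\pi\hbar}{q}\Bigr)^2\sum_{a=x,y}\|[L_a,S]\|_2^2=\Bigl(\frac{2\pi\hbar}{q}\Bigr)^2\|[L_+,S]\|_2^2,
\end{equation}
where the last step uses the reflection symmetry of the ring. Writing out the matrix elements of $[L_+,S]$ yields (\ref{eq:pw}). The interpretation of $\Lambda$ follows from $\|[L_a,S]\|_2=\|S^\dagger L_aS-L_a\|_2$.

\emph{Stretching.} Suppose that $\bV$ depends smoothly on $\xi$ in a compact interval on which our assumptions hold uniformly, and set $\delta\xi=\xi_j-\xi_{j'}$. The commutator (\ref{eq:taylor}) acquires the term $\delta\xi\,(\partial_\xi\bV)\oY$. The same steps as before give $[\bar\of,\oX]=\op{F}_ad_a\oX+\delta\xi\,\op{F}_\xi\oX+O[(\theta+|\delta\xi|)^2]$, where $\op{F}_\xi$ has the symbol $\partial_\xi f$. The cross term in (\ref{eq:z}) contains the vector operator $\av{\op{F}_\xi^\dagger\op{F}_a}\propto\op{N}_a$, and is therefore $O(\theta^2|\delta\xi|)$ by (\ref{eq:Nd}). The two remaining terms are those of (\ref{eq:stretch}), with both constants evaluated at $\xi_j$.

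\end{widetext}

\begin{thebibliography}{99}
\bibitem{karczmarek1999} J. Karczmarek, J. Wright, P. Corkum, and M. Ivanov, Phys. Rev. Lett. {\bf 82}, 3420 (1999).
\bibitem{koch2019} C. P. Koch, M. Lemeshko, and D. Sugny, Rev. Mod. Phys. {\bf 91}, 035005 (2019).
\bibitem{chen2023} T. Y. Chen, S. A. Steinmetz, B. D. Patterson, A. W. Jasper, and C. J. Kliewer, Nat. Commun. {\bf 14}, 3227 (2023).
\bibitem{milner2014} A. A. Milner, A. Korobenko, J. W. Hepburn, and V. Milner, Phys. Rev. Lett. {\bf 113}, 043005 (2014).
\bibitem{khodorkovsky2015} Y. Khodorkovsky, U. Steinitz, J.-M. Hartmann, and I. Sh. Averbukh, Nat. Commun. {\bf 6}, 7791 (2015).
\bibitem{milner2015} A. A. Milner, A. Korobenko, K. Rezaiezadeh, and V. Milner, Phys. Rev. X {\bf 5}, 031041 (2015).
\bibitem{stickler2018} B. A. Stickler, F. T. Ghahramani, and K. Hornberger, Phys. Rev. Lett. {\bf 121}, 243402 (2018); arXiv:1806.09921.
\bibitem{benreuven1966} A. Ben-Reuven, Phys. Rev. {\bf 141}, 34 (1966).
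\bibitem{shafer1973} R. Shafer and R. G. Gordon, J. Chem. Phys. {\bf 58}, 5422 (1973).
\bibitem{gordon1966} R. G. Gordon, J. Chem. Phys. {\bf 44}, 3083 (1966).
\bibitem{smith1976} E. W. Smith, M. Giraud, and J. Cooper, J. Chem. Phys. {\bf 65}, 1256 (1976).
\bibitem{hornberger2007} K. Hornberger, Europhys. Lett. {\bf 77}, 50007 (2007).
\bibitem{smirne2010} A. Smirne and B. Vacchini, Phys. Rev. A {\bf 82}, 042111 (2010).
\bibitem{mueller2007} C. A. M\"uller, {\it Diffusive spin transport}, arXiv:0708.1409.
\bibitem{stickler2016} B. A. Stickler, B. Papendell, and K. Hornberger, Phys. Rev. A {\bf 94}, 033828 (2016).
\bibitem{zhong2016} C. Zhong and F. Robicheaux, Phys. Rev. A {\bf 94}, 052109 (2016).
\bibitem{papendell2017} B. Papendell, B. A. Stickler, and K. Hornberger, New J. Phys. {\bf 19}, 122001 (2017).
\bibitem{wu1976} T. T. Wu and C. N. Yang, Nucl. Phys. B {\bf 107}, 365 (1976).
\bibitem{stankiewicz2020} K. Stankiewicz {\it et al.}, J. Quant. Spectrosc. Radiat. Transfer {\bf 254}, 107194 (2020).
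\bibitem{agmon1975} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 2}, 151 (1975).
\bibitem{jensen1979} A. Jensen and T. Kato, Duke Math. J. {\bf 46}, 583 (1979).
\bibitem{kato1959} T. Kato, Commun. Pure Appl. Math. {\bf 12}, 403 (1959).
\bibitem{lieb1973} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{berezin1975} F. A. Berezin, Commun. Math. Phys. {\bf 40}, 153 (1975).
\bibitem{bordemann1994} M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. {\bf 165}, 281 (1994).
\bibitem{feshbach1958} H. Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958).
\bibitem{enss1980} V. Enss and B. Simon, Commun. Math. Phys. {\bf 76}, 177 (1980).
\end{thebibliography}

\end{document}
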